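\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
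\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\fgen}{\mathrm{fg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\wt}{\widetilde}

\title{Symmetric fields and their semilinear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric field is a field with a smooth action of the infinite symmetric group. For a variety $Z$ in characteristic~0, we show that every symmetric subfield of the function field of $Z^{\infty}$ is the field of joint invariants of an algebraic group acting on a rational quotient of $Z$. Up to algebraic extension, such invariant fields account for all finitely generated symmetric fields of linear growth. For arbitrary growth and characteristic, we prove a shift theorem. We also describe the Grothendieck group and the indecomposable injectives of the category of semilinear representations over any symmetric field. For invariant fields the answer is given by equivariant vector bundles.
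\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Cohen \cite{cohen}, the ring $R=\bk[\xi_1,\xi_2,\ldots]$ is noetherian up to the action of the infinite symmetric group $\fS$. A theory of $\fS$-equivariant commutative algebra has grown out of this fact (see, e.g., \cite{sideals, nsy}). The birational part of the theory concerns {\bf symmetric fields}, that is, fields on which $\fS$ acts smoothly, and their semilinear representations. Nagpal--Snowden \cite{ns} and Rovinsky \cite{rov1,rov2} worked out these representations for the fraction field of $R$, and Rovinsky \cite{rov2,rov3} treated some related fields.

There are many other symmetric fields. Examples include the union over $n$ of the function fields of the moduli spaces $M_{g,n}$, the field generated by the squared distances between generic points of Euclidean space, and the residue field of any $\fS$-stable prime of $\bk[\xi_{i,j}]_{i,j \ge 1}$, a ring for which Cohen's theorem fails. In this paper we study what a general symmetric field looks like, and what its representations are.

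\subsection{The structure of symmetric fields} \label{ss:fields}

Let $K$ be a symmetric field. For a finite set $S$ of indices, let $K_S$ be the subfield fixed by the pointwise stabilizer of $S$, and put $K_n=K_{\{1,\ldots,n\}}$. We call $\bk=K_0$ the {\bf field of constants}. We say that $K$ is {\bf finitely generated} if finitely many $\fS$-orbits generate it over $\bk$.

Here is a geometric source of examples. For a variety $X$, put $\bk(X^{\infty})=\bigcup_n \bk(X^n)$. If an algebraic group $H$ acts faithfully on $X$ then the field $\bk(X^{\infty})^H$ of joint invariants is a symmetric field. We call such an $H$ an {\bf algebraic subgroup} of the group $\Bir(X)$ of birational automorphisms; it need not be affine or connected. Our first theorem says that a group is always present, although none appears in the hypotheses.

\begin{theorem} \label{thm:class}
Suppose $\bk$ is algebraically closed of characteristic~$0$.
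\begin{enumerate}[(a)]
\item Let $Z$ be a variety. The rule $(\bk(X),H) \mapsto \bk(X^{\infty})^H$ is a bijection from the set of pairs consisting of a field $\bk \subset \bk(X) \subset \bk(Z)$ and an algebraic subgroup $H \subset \Bir(X)$ to the set of $\fS$-stable fields $\bk \subset K \subset \bk(Z^{\infty})$.
\item Let $K$ be a finitely generated symmetric field with constants $\bk$. Then $\trdeg(K_n/\bk)=O(n)$ if and only if $K$ is algebraic over a symmetric subfield of the form $\bk(X^{\infty})^H$. In this case $\trdeg(K_n/\bk)=n \dim(X)-\dim(H)$ for $n \gg 0$.
\item The symmetric field $\bk(X^{\infty})^H$ over $\bk$ determines $(X,H)$ up to birational isomorphism.
\end{enumerate}
\end{theorem}

For instance, the cross-ratios of the $\xi_i$ recover the action of $\PGL_2$ on $\bP^1$. We give two applications in \S \ref{ss:app}. Any $\fS$-stable subfield of $\bk(Z^{\infty})$ strictly containing $\bk$ contains a non-constant function of $\dim(Z)+3$ points. And if a set of dominant rational self-maps of $Z$ has a non-constant joint invariant, then it acts through an algebraic group on a positive dimensional rational quotient of $Z$.

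Our second theorem has no restriction on growth or characteristic. For a simplicial complex $\Lambda$ on the set of indices, let $K_{\Lambda}$ be the compositum of the $K_S$ with $S \in \Lambda$. We say that $K$ is {\bf independent} if $K_{\Lambda}$ and $K_{\Lambda'}$ are always linearly disjoint over $K_{\Lambda \cap \Lambda'}$. The fields $\bk(\xi_i)$ and $\bk(\xi_{i,j})$ are independent, while $\bk(\xi_i-\xi_j)$ is not. The {\bf shift} $\Sigma^n K$ is the field $K$ with the action restricted to the subgroup $\fS^n \cong \fS$ fixing $1, \ldots, n$.

\begin{theorem} \label{thm:shift}
Let $K$ be a finitely generated symmetric field. Then each $K_n$ is a finitely generated extension of $\bk$, and $\Sigma^n K$ is independent for all $n \gg 0$.
\end{theorem}

In particular, after a shift, $K$ has a transcendence basis that is permuted by the group (Corollary~\ref{cor:basis}).

\subsection{The structure of semilinear representations} \label{ss:results}

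Let $K$ be any symmetric field, and let $\cA$ be the category of smooth $K$-semilinear representations of $\fS$. Let $\cT_n$ be the category of finite dimensional smooth $K$-semilinear representations of $\fS_n \times \fS^n$. For $V \in \cT_n$, let $\bI^n(V) \in \cA$ be the induced representation. We prove the following.
\begin{enumerate}[(i)]
\item The objects $\bI^n(V)$ generate the bounded derived category of finitely generated objects, and give a semi-orthogonal decomposition of it indexed by $n$ (Theorem~\ref{thm:groth}).
\item The classes $[\bI^n(V)]$, with $n \ge 0$ and $V$ simple, form a basis of the Grothendieck group (Theorem~\ref{thm:groth}).
\item The injective envelopes of the $\bI^n(V)$, with $V$ simple, are exactly the indecomposable injectives of $\cA$, and no two are isomorphic (Theorem~\ref{thm:indecomp}).
\end{enumerate}
If $K$ is finitely generated and $K \ne \bk$, then Theorem~\ref{thm:shift} gives more (Theorem~\ref{thm:inj}).
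\begin{enumerate}[(i),resume]
\item For $n \gg 0$, the only simple object of $\cT_n$ is $K$, and $\bI^n(K)$ is injective.
\item After replacing $K$ by a shift, the $\bI^n(K)$ are exactly the indecomposable injectives, and every finitely generated object has a finite resolution by finite sums of them.
\end{enumerate}
Thus the description of injectives, resolutions, and the Grothendieck group given in \cite{ns} for one field holds for all such fields on an open subgroup.

\subsection{The connection to equivariant vector bundles}

For the fields in Theorem~\ref{thm:class} we identify the categories $\cT_n$. Let $\cV_n$ be the category of $(H \times \fS_n)$-equivariant vector bundles defined on some invariant dense open subset of $X^n$. The following is part of Theorem~\ref{thm:bundles}.

\begin{theorem} \label{thm:sw}
Let $K=\bk(X^{\infty})^H$, with $\bk$ algebraically closed of characteristic~$0$. Then $\cT_n$ is equivalent to $\cV_n$. In particular, the finite dimensional objects of $\cA$ correspond to the algebraic representations of $H$, and the indecomposable injectives of $\cA$ correspond to the simple objects of the categories $\cV_n$ for $n \ge 0$.
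\end{theorem}

We also compute all $\Ext$ groups between the $\bI^n(V)$ as equivariant sheaf cohomology. It follows that finitely generated objects have finite injective dimension if $H$ is affine, and that this fails if $H$ is an elliptic curve.

\subsection{Relation to previous work}

Rovinsky proved that $\cA$ is locally noetherian for every symmetric field \cite{rov1}, and we use this result. In \cite{rov3} he asks how the indecomposable injective and simple objects over $\bk(X^{\infty})^H$ are related to representations of $H$, and studies the cases where $H$ is a torus or a subgroup of $\PGL_2$. Theorem~\ref{thm:sw} answers the question on injectives for all $X$ and $H$. We do not determine which of them have non-zero socle. Rovinsky has also classified the relatively algebraically closed symmetric subfields of $\bk(Z^{\infty})$ when $Z$ is a curve, which is the closest precursor of Theorem~\ref{thm:class}. For $K=\Frac(R)$, the injectives were classified in \cite{rov2,ns}, and the Grothendieck group and the finite resolutions are due to Nagpal--Snowden \cite{ns}.

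Several ideas in the proofs come from elsewhere. Theorems~\ref{thm:class} and~\ref{thm:shift} are algebraic analogs of the theorems of de Finetti and Aldous--Hoover on exchangeable arrays (see \cite{kallenberg}), where one obtains independence by conditioning on infinitely many extra indices. Our proof that finitely many suffice uses Dickson's lemma, in the spirit of Kalai's work on the growth of symmetric matroids \cite{kalai}. The group $H$ is obtained from Weil's theorem \cite{weil}, as in the Galois theory of fields with operators \cite{bb} and the theory of binding groups \cite{poizat}. The functor $\Delta^n$ in \S \ref{s:reps} is a semilinear form of the derivative of $\mathbf{FI}$-modules \cite{ce}, whose right adjoint was identified by Gan \cite{gan}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
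\item [{$[n]$, $\Omega$}] the sets $\{1,\ldots,n\}$ and $\{1,2,\ldots\}$
\item [$ST$, $S{*}$] the disjoint union of $S$ with a set $T$, or with an extra point $*$
\item [$\fS^S$] the pointwise stabilizer of $S$ in $\fS=\bigcup_n \fS_n$; also $\fS^n=\fS^{[n]}$
\item [$G_n$] the subgroup $\fS_n \times \fS^n$ of $\fS$
\item [$K$, $\bk$] a symmetric field and its field of constants
\item [$\cA$, $\cA_n$] the categories of smooth $K$-semilinear representations of $\fS$ and $G_n$
\item [$\cT_n$] the category of finite dimensional objects of $\cA_n$
\item [$\bI^n$] the induction functor $\cA_n \to \cA$
\item [$E \perp_C F$] the fields $E$ and $F$ are linearly disjoint over $C$
\end{description}

\subsection{Outline}

We collect preliminary material in \S \ref{s:basic}. In \S \ref{s:shift} we prove Theorem~\ref{thm:shift}, along with a form of Hilbert's Theorem~90 for independent fields. The results (i)--(v) are proved in \S \ref{s:reps}. In \S \ref{s:class} we prove Theorem~\ref{thm:class}, and in \S \ref{s:bundles} we prove Theorem~\ref{thm:sw}.

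\section{Basic definitions and results} \label{s:basic}

\subsection{Linear disjointness}

We use two standard facts about subfields of a field. The degree of a transcendental element is taken to be $\infty$.
\begin{enumerate}
\item[(L1)] Let $C \subset F' \subset F$. Then $E \perp_C F$ if and only if $E \perp_C F'$ and $EF' \perp_{F'} F$. In this case $EF' \cap F=F'$.
\item[(L2)] We have $C(x_1,\ldots,x_m) \perp_C E$ if and only if each $x_j$ has the same degree over $C(x_1,\ldots,x_{j-1})$ as over $E(x_1,\ldots,x_{j-1})$.
\end{enumerate}
A semilinear representation is {\bf trivial} if it has a basis of invariant vectors.

\begin{lemma} \label{lem:artin}
Let a group $G$ act on a field $K$, and put $C=K^G$.
\begin{enumerate}[(a)]
\item For a semilinear representation $M$, the map $K \otimes_C M^G \to M$ is injective. For a $C$-vector space $W$, every $G$-stable $K$-subspace of $K \otimes_C W$ has the form $K \otimes_C W'$.
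\item If $K \subset L$ is a $G$-equivariant extension of fields then $K \perp_C L^G$.
\item Let $F/C$ be an extension, with trivial action, such that $K \otimes_C F$ is a domain. Then every finite dimensional $G$-stable $K$-subspace of $\Frac(K \otimes_C F)$ lies in $K \otimes_C F$. In particular, $\Frac(K \otimes_C F)^G=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $W$. A subspace of $K \otimes_C W$ is spanned by its vectors of minimal support, and we can scale each of these to have a coordinate equal to~1. If the subspace is stable then such a vector is invariant, by minimality. This proves the second claim in (a), and the first follows by applying it to the kernel. Part (b) is the case $M=L$. In (c), the common denominators of the subspace form a non-zero stable ideal of $K \otimes_C F$. By (a) this ideal contains a non-zero element of $F$, and so it is the unit ideal.
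\end{proof}

\subsection{Symmetric fields}

An $\fS$-set $M$ is {\bf smooth} if it is the union of the sets $M_S=M^{\fS^S}$ over finite $S \subset \Omega$. For infinite $S$, we let $M_S$ be the union of the $M_T$ over finite $T \subset S$. An injection $S \to T$ induces an injection $M_S \to M_T$, since it agrees with an element of $\fS$ on each finite subset. We may therefore regard $S \mapsto M_S$ as a functor on all countable sets and injections, with $M=M_{\Omega}$. We have $M_S \cap M_T=M_{S \cap T}$, because $\fS^S$ and $\fS^T$ generate $\fS^{S \cap T}$ for finite $S$ and $T$. Each element of $M$ thus lies in $M_S$ for a smallest finite set $S$, its {\bf support}. In this notation, the shift of a symmetric field is given by $(\Sigma^n K)_S=K_{AS}$, where $A$ is a set of size $n$. Shifting preserves finite generation.

\begin{proposition} \label{prop:disjoint}
Let $K$ be a symmetric field.
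\begin{enumerate}[(a)]
\item We have $K_S \perp_{K_{S \cap T}} K_T$ for all $S$ and $T$.
\item If $K \subset L$ is an extension of symmetric fields and $S \subset T$, then $L_S \perp_{K_S} K_T$.
\item For finite $S$, the field $K_S$ is algebraically closed in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $S$ and $T$ are finite subsets of $\Omega$. For (a) and (b), apply Lemma~\ref{lem:artin}(b) to the action of $\fS^S$ on $K_{\Omega \setminus (S \setminus T)} \subset K$ and on $K \subset L$. An element that is algebraic over $K_S$ has a finite $\fS^S$-orbit. Its support then has a finite orbit too, and so is contained in $S$.
\end{proof}

\subsection{The category $\cA$}

The category $\cA$ is a Grothendieck category, and it is locally noetherian for every symmetric field $K$ \cite[Corollary~6.6]{rov1}. Let $G$ be one of the groups $\fS^n$ or $G_n$. Restriction to $G$ preserves finite generation. It also preserves injectives, as its left adjoint, induction, is exact. We write $\rH^i(G,-)$ for the derived functors of $G$-invariants on smooth semilinear representations. By smoothness,
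\begin{equation} \label{eq:efface}
\varinjlim_n \rH^i(\fS^n,M)=0 \qquad \text{for $i>0$.}
\end{equation}

\begin{lemma} \label{lem:cech}
For $M \in \cA$ and $N \ge 1$, there is a spectral sequence
\begin{displaymath}
\mathrm{E}_1^{p,q}=\rH^q(\fS^{(p+1)N},M) \implies \rH^{p+q}(\fS,M).
\end{displaymath}
Its bottom row is the complex $M_{[N]} \to M_{[2N]} \to \cdots$, whose differential is the alternating sum of the maps that omit one block of $N$ consecutive indices.
\end{lemma}

\begin{proof}
Let $C_p \in \cA$ have for a basis the sequences $(A_0,\ldots,A_p)$ of $N$-tuples in $\Omega$ with all entries distinct, and give $C_{\bullet}$ the simplicial differential.This is a resolution of $K$, since a cycle is the boundary of its cone on an unused tuple. As $C_p$ is induced from $\fS^{(p+1)N}$, the result follows by applying $\mathrm{R}\Hom(-,M)$.
\end{proof}

\section{The shift theorem} \label{s:shift}

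\subsection{Definitions}

A {\bf complex} is a non-empty collection of finite subsets of $\Omega$ that is closed under taking subsets. For a non-empty finite set $S$, let $\partial S$ be the complex of proper subsets of $S$, and let $\neg S$ be the complex of finite sets that do not contain $S$. The definition of independence in \S \ref{ss:fields} makes sense for any increasing system $S \mapsto K_S$ of subfields of a field. A shift of an independent symmetric field is again independent, as one sees by joining complexes with a simplex.

\begin{lemma} \label{lem:crit}
An increasing system of fields is independent if and only if $K_S \perp_{K_{\partial S}} K_{\neg S}$ for all non-empty finite sets $S$.
\end{lemma}

\begin{proof}
The condition is a special case of independence. Conversely, assume it holds, and let $\Lambda$ and $\Lambda'$ be complexes. We may assume $\Lambda$ is finite. Build $\Lambda$ from $\Lambda \cap \Lambda'$ by adding one face at a time. When a face $S$ is added to a complex $\Theta$, we have $\partial S \subset \Theta \subset \Theta \cup \Lambda' \subset \neg S$. Hence $K_{\Theta} K_S \perp_{K_{\Theta}} K_{\Theta} K_{\Lambda'}$ by (L1). Combining these relations using (L1) gives the result.
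\end{proof}

We need the following form of Dickson's lemma.

\begin{lemma} \label{lem:dickson}
Let $\delta \colon \bN^r \to \bN \cup \{\infty\}$ be non-increasing in each coordinate. Then there is an integer $c$ such that $\delta$ does not change when a coordinate that is at least $c$ is increased.
\end{lemma}

\begin{proof}
Every subset of $\bN^r$ has finitely many minimal elements. Applying this to the set where $\delta<\infty$, we see that $\delta$ takes finitely many values. Take $c$ larger than all coordinates of the minimal elements of the finitely many sets $\{\delta \le t\}$.
\end{proof}

\subsection{The shift theorem}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Choose $x^1,\ldots,x^r \in K_d$ whose orbits generate $K$ over $\bk$. An {\bf index} in a set $U$ is a pair $\iota=(a,\alpha)$ with $a \in [r]$ and $\alpha \colon [d] \to U$ an injection. It defines an element $x_{\iota}=\alpha(x^a)$ of $K_U$. Let $K'_U$ be the field generated over $\bk$ by these elements.

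Fix a set $S$ with $1 \le \vert S \vert \le d$, and put $e=d-\vert S \vert$. For a finite set $U$, let $I_U$ be the set of indices $(a,\alpha)$ in $US$ such that the image of $\alpha$ contains $S$. Let $F_U \subset K'_{US}$ be generated over $\bk$ by the $x_{\iota}$ for the remaining indices. If $U$ is totally ordered, we order $US$ by putting $S$ first, in a fixed order, and we order $I_U$ lexicographically. For $\iota \in I_U$, define
\begin{displaymath}
\delta(U,\iota) = \text{the degree of $x_{\iota}$ over $F_U(x_{\kappa} \mid \kappa \in I_U,\ \kappa<\iota)$.}
\end{displaymath}
The image of $\alpha$ meets $U$ in $e$ points, and these cut the rest of $U$ into gaps of sizes $g_0,\ldots,g_e$. Up to isomorphism, $(U,\iota)$ is determined by the vector $g \in \bN^{e+1}$ and by its {\bf type}, which is the pair obtained by deleting the gaps. There are finitely many types. An increasing injection $U \to U'$ maps $F_U$ into $F_{U'}$ and preserves the order of indices. Hence, for a fixed type, $\delta$ is a non-increasing function of $g$. Choose $c$ as in Lemma~\ref{lem:dickson} that works for all types.

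Let $A$ be a finite ordered set of size at least $e+(e+1)c$, let $B$ be any finite set, and let $\iota \in I_A$. Some gap of $\iota$ has size at least $c$. Order $AB$ by inserting $B$ into this gap. Then $\delta(AB,\iota)=\delta(A,\iota)$. The field $F_{AB}(x_{\kappa} \mid \kappa \in I_A,\ \kappa<\iota)$ lies between the two fields used to define these numbers, and so $x_{\iota}$ has degree $\delta(A,\iota)$ over it as well. This field does not depend on the order chosen on $AB$. By (L2), we conclude that
\begin{equation} \label{eq:indep}
K'_{AS} \perp_{F_A} F_{AB}.
\end{equation}
If $\vert S \vert>d$ then \eqref{eq:indep} is trivial, since $K'_{AS}=F_A$. Thus, once $A$ is large enough, \eqref{eq:indep} holds for all non-empty $S$ and all $B$. By Lemma~\ref{lem:crit}, the system $T \mapsto K'_{AT}$ is then independent.

It remains to show that $K'_{AT}=K_{AT}$. An element of $K_{AT}$ lies in $K'_{ATB}$ for some finite set $B$. By invariance it also lies in $K'_{ATB'}$ for a disjoint copy $B'$ of $B$, and by independence these two fields meet in $K'_{AT}$. Hence $\Sigma^n K$ is independent for $n=\vert A \vert$. Finally, every $K_m$ is contained in some $K'_{AT}$, and so is finitely generated over $\bk$.
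\end{proof}

\begin{corollary} \label{cor:basis}
Let $K$ be finitely generated. For $n \gg 0$, the field $L=\Sigma^n K$ has a transcendence basis $\{t^a_S\}$ over $L_0$ with $\sigma t^a_S=t^a_{\sigma S}$. Here $S$ runs over the non-empty finite subsets of $\Omega$ and $1 \le a \le c_{\vert S \vert}$, for integers $c_r$ that are almost all zero. We have $\trdeg(L_m/L_0)=\sum_r c_r \binom{m}{r}$.
\end{corollary}

\begin{proof}
Since $L_r$ is algebraic over $L_r^{\fS_r}$, it has a transcendence basis $t^1,\ldots,t^{c_r}$ over $L_{\partial [r]}$ consisting of $\fS_r$-invariants. The preceding proof shows that $c_r=0$ for $r>d$. By independence, the translates $t^a_S$ with $S \subset [m]$ form a transcendence basis of $L_m$ over $L_0$.
\end{proof}

The same method gives a noetherian property for subfields.

\begin{proposition} \label{prop:subfield}
If $K$ is finitely generated then so is every $\fS$-stable subfield containing~$\bk$.
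\end{proposition}

\begin{proof}
It suffices to show that an ascending chain $F^0 \subset F^1 \subset \cdots$ of such subfields stabilizes. Use the notation in the proof of Theorem~\ref{thm:shift}, with $S=\emptyset$. The degree of $x_{\iota}$ over $F^j(x_{\kappa} \mid \kappa \in I_U,\ \kappa<\iota)$ is a non-increasing function of $(j,g)$ for each type. By Lemma~\ref{lem:dickson}, it is independent of $j$ for $j \ge c$. Thus $K \perp_{F^c} F^j$ by (L2), and so $F^j=F^c$.
\end{proof}

\subsection{A cohomology calculation}

\begin{proposition} \label{prop:h90}
Let $K$ be finitely generated and independent.
\begin{enumerate}[(a)]
\item Every finite dimensional object of $\cA$ is trivial.
\item We have $\rH^i(\fS,K)=0$ for $i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $V$ have dimension $m$. It is trivial on some $\fS^n$. Since the hypotheses pass to shifts, by descending induction we may assume $n=1$. Let $v_1$ be a basis fixed by $\fS^1$, written as a row vector, and put $v_i=(1\;i)v_1$. Then $v_j=v_ig_{ij}$ for invertible matrices $g_{ij}$ over $K_{\{i,j\}}$. By independence, the entries of $g_{12}=g_{13}g_{32}$ lie in
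\begin{displaymath}
K_{\{1,2\}} \cap K_{\{1,3\}}K_{\{2,3\}}=K_{\{1\}}K_{\{2\}}.
\end{displaymath}
Put $L=K_{\Omega \setminus \{1\}}$. Since $g_{1j}=g_{12}g_{2j}$, the $L$-span of the entries of $g_{12}$ is an $\fS^1$-stable subspace of $\Frac(L \otimes_{\bk} K_{\{1\}})$. By Lemma~\ref{lem:artin}(c), it lies in $L \otimes_{\bk} K_{\{1\}}$.

For $j \ge 2$ we can therefore write $g_{1j}=\sum_s u_s h_{s,j}$, where $\{u_s\}$ is a $\bk$-basis of $K_{\{1\}}$ and the $h_{s,j}$ are matrices over $L$. This expression is unique. It follows that $\sigma h_{s,j}=h_{s,\sigma(j)}$ for $\sigma \in \fS^1$, that $h_{s,j}$ has entries in $K_{\{j\}}$, and that $h_{s,j}=h_{s,2}g_{2j}$. So the linear map $\phi_s \colon V \to K^m$ that has matrix $h_{s,j}$ in the basis $v_j$ is independent of $j \ge 2$. It commutes with $\fS^{\{1\}}$ and with $\fS^{\{2\}}$, and hence with $\fS$. The $\phi_s$ are jointly injective since $g_{12}$ is invertible. Thus $V$ embeds in a trivial representation, and is trivial by Lemma~\ref{lem:artin}(a).

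(b) We first show that the complex $0 \to K_0 \to K_1 \to K_2 \to \cdots$ is exact. For a simple extension $E(x)$, define an $E$-linear retraction $E(x) \to E$ as follows. If $x$ is algebraic of degree $m$, take the coefficient of $1$ in the basis $1,x,\ldots,x^{m-1}$. If $x$ is transcendental, take the constant term of the Laurent expansion at $x=0$. If $E' \subset E$, and $x$ has the same degree over both fields, then the two retractions agree on $E'(x)$.

For each $r \ge 0$, choose a finite list of generators of $K_{[r]*}$ over $\bk$. Let $U$ be a finite ordered set. Transporting by increasing bijections gives a list of generators of $K_{T*}$ for each $T \subset U$. Concatenate these lists, ordering the sets $T$ by size and then lexicographically. This presents $K_{U*}/K_U$ as a tower of simple extensions. Let $\lambda_U \colon K_{U*} \to K_U$ be the composite of the associated retractions.

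Let $x$ be a generator in the list for $T$, and let $y_1,\ldots,y_l$ precede it in that list. The field to which $x$ is adjoined lies between $K_{\partial(T*)}(y_1,\ldots,y_l)$ and $K_{\neg(T*)}(y_1,\ldots,y_l)$. By independence and (L2), the degree of $x$ over it is the same for all $U$ containing $T$. It follows that $\lambda_U$ restricts to $\lambda_{U'}$ for $U' \subset U$, and so $\lambda$ commutes with increasing injections. Taking $*$ to be the first index, we see that $\lambda$ is a contracting homotopy of our complex.

We now argue by induction on $i$, for all $K$ at once. By the exactness just proved and the inductive hypothesis for the shifts of $K$, Lemma~\ref{lem:cech} with $N=1$ shows that the restriction map $\rH^i(\fS,K) \to \rH^i(\fS^1,K)$ is injective. The same holds for each shift, and so $\rH^i(\fS,K)=0$ by \eqref{eq:efface}.
\end{proof}

\section{The structure of semilinear representations} \label{s:reps}

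\subsection{The derivative}

Let $K$ be any symmetric field. For $V \in \cA_n$, the induced representation $\bI^n(V)$ is the direct sum of the translates $\sigma V$ over $\sigma \in \fS/G_n$. We index these summands by the $n$-element sets $\sigma[n]$. The functor $\bI^n$ is exact and left adjoint to restriction. It turns out to have an exact left adjoint of its own. For $M \in \cA$, define the $n$th {\bf derivative} of $M$ by
\begin{displaymath}
\Delta^n(M) = M \Big/ \sum_{i=1}^n K \cdot M_{\Omega \setminus \{i\}}.
\end{displaymath}
This is an object of $\cA_n$.

\begin{proposition} \label{prop:adjoint}
The functor $\Delta^n \colon \cA \to \cA_n$ is exact and left adjoint to $\bI^n$. As a representation of $\fS^{n+1}$, the object $\Delta^{n+1}(M)$ is the first derivative of the $\fS^n$-representation $\Delta^n(M)$.
\end{proposition}

\begin{proof}
Giving a map $M \to \bI^n(V)$ is the same as giving a $G_n$-map $\lambda \colon M \to V$ such that, for each $x \in M$, we have $\lambda(\sigma^{-1}x)=0$ for almost all cosets $\sigma G_n$. If $\lambda$ factors through $\Delta^n(M)$ then this holds, since $\lambda(\sigma^{-1}x)=0$ unless the support of $x$ contains $\sigma[n]$. Conversely, suppose it holds, and that the support of $x$ omits some $i \in [n]$. Then $(i\;j)x=x$ for all large $j$. These transpositions lie in distinct cosets, and so $\lambda(x)=0$. This proves the adjunction.

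A bijection $\Omega \to \Omega \setminus \{i\}$ identifies the pair $(K,M)$ with $(K_{\Omega \setminus \{i\}},M_{\Omega \setminus \{i\}})$, naturally in $M$. Thus $M \mapsto M_{\Omega \setminus \{i\}}$ is exact. Applied to the surjection $M \to \Delta^n(M)$ of $\fS^n$-representations, with $i=n+1$, this gives the last claim. It therefore suffices to prove exactness for $n=1$. The sequence
\begin{displaymath}
0 \to K \otimes_{K_{\Omega \setminus \{1\}}} M_{\Omega \setminus \{1\}} \to M \to \Delta^1(M) \to 0
\end{displaymath}
is exact, since $K \otimes_{K_S} M_S \to M$ is injective for finite $S$ by Lemma~\ref{lem:artin}(a). Its first two terms are exact functors of $M$, and hence so is the third.
\end{proof}

\begin{lemma} \label{lem:findim}
Let $M \in \cA$ be finitely generated. Then $\Delta^1(M)=0$ if and only if $M$ is finite dimensional.
\end{lemma}

\begin{proof}
If $M$ is finite dimensional then the first two terms in the above sequence have the same dimension. Conversely, suppose $\Delta^1(M)=0$. Choose finitely many generators in $M_{[d]}$, and let $W(S)$ be the $K$-span of their images under all injections $[d] \to S$. Transporting along a bijection, we see that for infinite $S$ and $i \in S$ we have $W(S)=K M_S=K M_{S \setminus \{i\}}$. Thus $M=W(\Omega \setminus T)$ for every finite set $T$. In particular, the generators lie in $W(B)$ for some finite set $B$ disjoint from $[d]$. Applying $\fS^B$, we find $M=W(\Omega \setminus B) \subset W(B)$, and $W(B)$ is finite dimensional.
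\end{proof}

If $M$ is generated by $M_{[d]}$ then $\Delta^{d+1}(M)=0$. We define the {\bf level} of a finitely generated object $M$ to be the largest $n$ such that $\Delta^n(M) \ne 0$, or $-1$ if $M=0$.

\begin{proposition} \label{prop:unit}
We have the following:
\begin{enumerate}[(a)]
\item For $V \in \cT_n$, the counit $\Delta^n \bI^n(V) \to V$ is an isomorphism, and $\bI^n(V)$ has level $\le n$.
\item Let $M$ be finitely generated of level $n \ge 0$. Then $\Delta^n(M) \in \cT_n$, and the kernel and cokernel of the unit $M \to \bI^n \Delta^n(M)$ are finitely generated of level $<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The summand of $\bI^n(V)$ indexed by a set $S \ne [n]$ is a finite dimensional representation of $\fS^S$. Pick $i \in [n] \setminus S$. By Lemma~\ref{lem:findim}, this summand is spanned by vectors whose support omits $i$, and so it dies in the derivative. This proves the first claim. The second follows from Proposition~\ref{prop:adjoint} and Lemma~\ref{lem:findim}.

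(b) The same two results show that $\Delta^n(M)$ is finite dimensional. By (a), the exact functor $\Delta^n$ takes the unit to an isomorphism, and thus kills its kernel and cokernel. These are finitely generated since $\cA$ is locally noetherian.
\end{proof}

\subsection{The Grothendieck group}

Let $\cD$ be the bounded derived category of $\cA$ with finitely generated cohomology. Let $\cD_n \subset \cD$ be the triangulated subcategory generated by the $\bI^n(V)$ with $V \in \cT_n$.

\begin{theorem} \label{thm:groth}
The categories $\cD_n$ generate $\cD$, and $\Hom(\cD_m,\cD_n)=0$ for $m<n$. The classes $[\bI^n(V)]$, with $n \ge 0$ and $V$ a simple object of $\cT_n$, form a $\bZ$-basis of the Grothendieck group of the category $\cA^{\fgen}$ of finitely generated objects.
\end{theorem}

\begin{proof}
Generation follows from Proposition~\ref{prop:unit}(b) by induction on the level. Since $\Delta^n$ and $\bI^n$ are exact adjoint functors, we have
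\begin{equation} \label{eq:ext}
\Ext^i_{\cA}(M,\bI^n(V))=\Ext^i_{\cA_n}(\Delta^n(M),V)
\end{equation}
for all $M \in \cA$ and $V \in \cA_n$. This vanishes if $M$ has level $<n$. We thus have a semi-orthogonal decomposition, and so
\begin{displaymath}
\mathrm{K}_0(\cA^{\fgen})=\mathrm{K}_0(\cD)=\bigoplus_{n \ge 0} \mathrm{K}_0(\cD_n).
\end{displaymath}
The map $\mathrm{K}_0(\cT_n) \to \mathrm{K}_0(\cD_n)$ induced by $\bI^n$ is surjective, and $\Delta^n$ provides a left inverse. As objects of $\cT_n$ have finite length, the result follows.
\end{proof}

\subsection{Injective objects}

\begin{theorem} \label{thm:indecomp}
Taking the injective envelope of $\bI^n(V)$ defines a bijection between isomorphism classes of pairs $(n,V)$, with $V \in \cT_n$ simple, and isomorphism classes of indecomposable injectives of $\cA$.
\end{theorem}

\begin{proof}
Let $V$ be simple and let $M$ be a non-zero subobject of $\bI^n(V)$. By adjunction, $\Delta^n(M)$ is a non-zero subobject of $V$, and so equals $V$. Thus $M$ determines $(n,V)$. Since $\Delta^n$ is exact, we also see that any two non-zero subobjects of $\bI^n(V)$ meet non-trivially. Hence the injective envelopes are indecomposable and pairwise non-isomorphic.

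Now let $J$ be an indecomposable injective. Choose a non-zero finitely generated $M \subset J$ of minimal level $n$. By Proposition~\ref{prop:unit}(b), $M$ embeds in $\bI^n \Delta^n(M)$. Choose a composition series $V_{\bullet}$ of $\Delta^n(M)$, and let $j$ be minimal such that $M \cap \bI^n(V_j) \ne 0$. This intersection embeds in both $J$ and $\bI^n(V_j/V_{j-1})$, and so $J$ is the injective envelope of the latter.
\end{proof}

\begin{lemma} \label{lem:injdim}
Let $J \in \cA$ and $c \ge 0$. Suppose $\Ext^i(\bI^n(V),J)=0$ for all $i>c$, all $n$, and all $V \in \cT_n$. Then $J$ has injective dimension $\le c$.
\end{lemma}

\begin{proof}
By Baer's criterion, it suffices to show that $\Ext^i(M,J)=0$ for $i>c$ and $M$ finitely generated. We use induction on the level $n$ of $M$. Let $M'$, $M''$, and $M'''$ be the kernel, image, and cokernel of $M \to \bI^n \Delta^n(M)$. Then $\Ext^i(M'',J)$ embeds in $\Ext^{i+1}(M''',J)=0$. As $\Ext^i(M',J)=0$ too, the claim follows.
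\end{proof}

\subsection{The injectivity theorem}

\begin{theorem} \label{thm:inj}
Suppose $K$ is finitely generated and $K \ne \bk$.
\begin{enumerate}[(a)]
\item For $n \gg 0$, every object of $\cT_n$ is trivial and $\bI^n(K)$ is injective.
\item Suppose $K$ is independent and $K_1 \ne \bk$, as is true after a sufficiently high shift. Then the conclusion of (a) holds for all $n \ge 0$. Moreover, a finitely generated object $M$ of level $d$ has a resolution
\begin{displaymath}
0 \to M \to I^0 \to \cdots \to I^d \to 0
\end{displaymath}
in which $I^j$ is a finite direct sum of objects $\bI^n(K)$ with $n \le d-j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $n$ is {\bf good} if $\Sigma^n K$ is independent, $K_{n+1} \ne K_n$, and $\fS_n$ acts faithfully on $K_n$. The last two conditions hold once $n$ exceeds the size of the support of some non-constant element. So all large $n$ are good, by Theorem~\ref{thm:shift}. In the setting of (b), every $n$ is good.

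Let $n$ be good. By Galois descent, every $K_n$-semilinear representation of $\fS_n$ is trivial, and taking $\fS_n$-invariants is exact on such representations. Combining this with Proposition~\ref{prop:h90} for $\Sigma^n K$, we see that every object of $\cT_n$ is trivial, and that
\begin{displaymath}
\Ext^i(\bI^n(K),K)=\rH^i(G_n,K)=\rH^i(\fS^n,K)^{\fS_n}=0 \qquad \text{for $i>0$.}
\end{displaymath}
In the setting of (b), Lemma~\ref{lem:injdim} now shows that $K$ is injective in $\cA$.

Return to the general setting, and let $n$ be good. Applying the previous paragraph to $\Sigma^n K$, we see that $K$ is injective as a representation of $\fS^n$. Since $\Hom_{G_n}(-,K)=\Hom_{\fS^n}(-,K)^{\fS_n}$, it is also injective in $\cA_n$. Hence $\bI^n(K)$ is injective, by \eqref{eq:ext}.

Finally, we construct the resolution by induction on $d$. The kernel of $M \to \bI^d \Delta^d(M)$ embeds in a finite sum $I'$ of objects $\bI^n(K)$ with $n<d$. As $I'$ is injective, this embedding extends to a map on $M$. We obtain an injection $M \to \bI^d \Delta^d(M) \oplus I'$ whose cokernel has level $<d$, and the inductive hypothesis applies to this cokernel.
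\end{proof}

\section{The classification theorem} \label{s:class}

For the rest of the paper, $\bk$ is algebraically closed of characteristic~0. Varieties are irreducible and separated, and points are $\bk$-points unless stated otherwise.

\subsection{Fields of invariants}

We use two classical theorems. The first is Rosenlicht's theorem \cite{rosenlicht}: if an algebraic group acts on a variety, then some invariant dense open subset has a geometric quotient. In particular, invariant rational functions separate general orbits. The second is the following form of Weil's theorem \cite{weil}.

\begin{theorem}[Weil] \label{thm:weil}
Let $H$ be a subgroup of $\Bir(X)$ that is the set of members of an algebraic family of birational maps over a base of finite type. Then $H$ is an algebraic group acting regularly on a variety birational to $X$.
\end{theorem}

To obtain this form, note that equality and composition of members of the family are constructible conditions on the parameters. Thus $H$ is a constructible group, and hence is constructibly isomorphic to an algebraic group \cite[Theorem~4.13]{poizat}. In characteristic~0, constructible maps are generically rational, so $H$ acts rationally on $X$. A rational action has a regular model by \cite{weil}; see \cite{brion} for groups that are not connected.

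\begin{lemma} \label{lem:inv}
Let an algebraic group $H$ act faithfully on $X$, and put $K=\bk(X^{\infty})^H$.
\begin{enumerate}[(a)]
\item If $B$ is a large finite set then $H$ acts freely on a dense open subset of $X^B$, and $\bk(X^B) K_{B*}=\bk(X^{B*})$.
\item Every birational automorphism of $X$ that fixes $K$ pointwise belongs to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_1,x_2,\ldots$ be independent generic points of $X$ over $\bk$. The stabilizers $H_n$ of $(x_1,\ldots,x_n)$ form a descending chain of closed subgroups, so $H_n=H_{n+1}$ for some $n$. Then $H_n$ fixes a point that is generic over its field of definition, and so $H_n=1$ by faithfulness. Thus a general point $(p,x)$ of $X^B \times X$ is determined by $p$ and the orbit of $(p,x)$. By Rosenlicht's theorem, $\bk(X^B) K_{B*}$ separates general points, and hence is the whole function field.

(b) Let $\gamma$ be such an automorphism and let $p \in X^B$ be general. Then $\gamma p=hp$ for a unique $h \in H$. For general $x$, the point $(\gamma p,\gamma x)$ lies in the orbit of $(p,x)$, and so $\gamma x=hx$.
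\end{proof}

\subsection{Thin fields} \label{ss:thin}

We say that a finitely generated symmetric field $K$ is {\bf thin} if $K_{\Omega*}$ is a finitely generated field extension of $K_{\Omega}$. For example, $\bk(Z^{\infty})$ is thin.

\begin{lemma} \label{lem:thin}
Let $K$ be a finitely generated symmetric field.
\begin{enumerate}[(a)]
\item If $K$ embeds in a thin field $L$ then $K$ is thin.
\item If $K$ is thin and $A$ is a large finite set then, for all $S$, the field $K_{AS}$ is the fraction field of the tensor product over $K_A$ of the fields $K_{A \cup \{i\}}$ with $i \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subextension $L_{\Omega} K_{\Omega*}$ of $L_{\Omega*}/L_{\Omega}$ is generated by finitely many elements of $K_{\Omega*}$. By Proposition~\ref{prop:disjoint}(b) and (L1), these elements generate $K_{\Omega*}$ over $K_{\Omega}$.

(b) For large finite $A \subset \Omega$ we have $K_{\Omega*}=K_{\Omega} K_{A*}$. Let $T \subset \Omega$ be a finite set containing $A$. Since $K_{\Omega} \perp_{K_T} K_{T*}$, (L1) gives $K_{T*}=K_T K_{A*}$. We also have $K_T \perp_{K_A} K_{A*}$. The claim follows by adding the elements of $S$ one at a time.
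\end{proof}

Until the end of \S \ref{ss:group}, fix a thin field $K$ with constants $\bk$. Choose $N \ge 1$ so that Lemma~\ref{lem:thin}(b) holds for sets of size $N$. Put $B=[N] \subset \Omega$, and let $A$ be a copy of $B$ disjoint from $\Omega$. Choose a morphism of varieties $\cX \to Y$ that induces the inclusion $K_B \subset K_{B*}$. By Proposition~\ref{prop:disjoint}(c), we can take it to be smooth and surjective with irreducible fibers $X_y$. Write $\cX^S$ for its fiber power over $Y$. For finite $S$, Lemma~\ref{lem:thin}(b) gives identifications
\begin{displaymath}
K_{AS}=\bk(\cX^S)=K_{BS}.
\end{displaymath}
For $y \in Y$, let $\cO_y \subset K_{A\Omega}$ be the union over finite $S \subset \Omega$ of the local rings of $\cX^S$ at the generic point of $X_y^S$. This is an $\fS$-stable local ring with residue field $\bk(X_y^{\infty})$.

\begin{lemma} \label{lem:special}
There is a dense open subset $Y' \subset Y$ such that $K \subset \cO_y$ for all $y \in Y'$. The resulting equivariant embedding $\iota_y \colon K \to \bk(X_y^{\infty})$ identifies $\bk(X_y^{BS})$ with $\Frac(\bk(X_y^B) \otimes_{K_B} K_{BS})$ for all $S \subset \Omega \setminus B$.
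\end{lemma}

\begin{proof}
The inclusions $K_B \subset K_{AB}$ and $K_{B*} \subset K_{AB*}$ define rational maps $\pi \colon \cX^B \dto Y$ and $\cX^{B*} \dto \cX^B \times_{\pi,Y} \cX$. Since $K_A \perp_{\bk} K_B$, the structure map and $\pi$ together give a dominant map $\cX^B \dto Y \times Y$. The second map is birational, by Lemma~\ref{lem:thin}(b) with base $B$. Hence, for $y$ in a dense open subset $Y'$, these maps restrict to a dominant map $X_y^B \dto Y$ and a birational map $X_y^{B*} \dto X_y^B \times_Y \cX$.

Let $S$ be finite. Taking fiber powers over $X_y^B$, we get a birational map $X_y^{BS} \dto X_y^B \times_Y \cX^S$. Its second component is dominant, and is the restriction of the rational map $\cX^{BS} \dto \cX^S$ defined by $K_{BS} \subset K_{ABS}$. Both claims follow.
\end{proof}

Every embedding of $K$ into a field $\bk(Z^{\infty})$ factors through one of the $\iota_y$.

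\begin{lemma} \label{lem:factor}
Let $j \colon K \to \bk(Z^{\infty})$ be an equivariant embedding over $\bk$. Let $\pi \colon Z^B \dto Y$ and $\psi \colon Z^B \times Z \dto \cX$ be the maps it defines on $K_B$ and $K_{B*}$. Then, for $p$ in a dense open subset of $Z^B$, we have $\pi(p) \in Y'$, the map $\psi_p \colon Z \dto X_{\pi(p)}$ is dominant, and $j=\psi_p^* \circ \iota_{\pi(p)}$.
\end{lemma}

\begin{proof}
The map $\pi$ is dominant, and by Proposition~\ref{prop:disjoint}(b) so is $Z^B \times Z \dto Z^B \times_Y \cX$. Thus the first two claims hold on a dense open subset. Let $p$ be a point of this subset. By equivariance, it suffices to check the last claim on elements $f \in K_S$ with $S$ disjoint from $B$. Let $\wt{f}$ be the rational function on $\cX^S$ given by $f$. It is the same whether we use $K_S \subset K_{AS}$ or $K_S \subset K_{BS}$. The second description gives an identity
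\begin{displaymath}
j(f)(z)=\wt{f}(\psi_q(z))
\end{displaymath}
of rational functions of $(q,z) \in Z^B \times Z^S$. The first shows that $\wt{f}$ is defined at the generic point of $X_{\pi(p)}^S$, where it restricts to $\iota_{\pi(p)}(f)$. We may therefore set $q=p$.
\end{proof}

\subsection{Construction of the group} \label{ss:group}

\begin{proposition} \label{prop:group}
Let $y \in Y'$, put $X=X_y$, and regard $K$ as a subfield of $\bk(X^{\infty})$ via $\iota_y$. Let $H \subset \Bir(X)$ be the group of birational automorphisms that fix $K$ pointwise. Then $H$ is an algebraic subgroup of $\Bir(X)$, and $K=\bk(X^{\infty})^H$.
\end{proposition}

\begin{proof}
Put $P=X^B$ and apply Lemma~\ref{lem:factor} with $j=\iota_y$. Let $P' \subset P$ be the resulting open subset. By Lemma~\ref{lem:special}, after shrinking $P'$, the maps $\psi_p \colon X \dto X_{\pi(p)}$ with $p \in P'$ form a family of birational maps. For $(p,p') \in P' \times_Y P'$, put
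\begin{displaymath}
h_{p,p'}=\psi_{p'}^{-1} \circ \psi_p.
\end{displaymath}
Since $\psi_p^* \iota_{\pi(p)}=\iota_y=\psi_{p'}^* \iota_{\pi(p)}$, this belongs to $H$. Conversely, let $h \in H$. The maps $\pi$ and $\psi$ are given by functions in $K$, and so are $h$-invariant. Thus for general $p$ we have $\pi(hp)=\pi(p)$ and $\psi_{hp} \circ h=\psi_p$, that is, $h=h_{p,hp}$. Hence $H$ is the set of members of a family over $P' \times_Y P'$. By Theorem~\ref{thm:weil}, it is an algebraic group acting regularly on a model of $X$. Replace $X$ by this model, and shrink $P'$ accordingly.

We next show that general fibers of $\pi$ are contained in $H$-orbits. Consider the $H$-invariant rational map
\begin{displaymath}
\theta \colon P \times P \dto \cX^N, \qquad \theta(p,q)=\psi_p(q),
\end{displaymath}
which corresponds to the inclusion $K_{2N} \subset \bk(X^{2N})$. The field $\bk(X^{2N})$ is generated by $K_{2N}$ and the functions of $p$. Since $K_{2N}$ is stable under the permutation that interchanges $p$ and $q$, it is also generated by $K_{2N}$ and the functions of $q$. So the map $(p,q) \mapsto (\theta(p,q),q)$ is birational onto the closure of its image. Let $U \subset P \times P$ be the locus where it is a local isomorphism. This is an $H$-stable dense open subset on which the map is injective. Shrink $P'$ so that it lies in the first projection of $U$.

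Let $(p,p') \in P' \times_Y P'$ and put $h=h_{p,p'}$. For general $q$, the points $(p,q)$, $(hp,hq)$, and $(p',hq)$ all lie in $U$, and
\begin{displaymath}
\theta(p',hq)=\psi_{p'}(hq)=\psi_p(q)=\theta(p,q)=\theta(hp,hq).
\end{displaymath}
By injectivity, $p'=hp$.

An $H$-invariant rational function on $P$ is therefore constant on general fibers of $\pi$. As we are in characteristic~0, this gives $\bk(P)^H=K_B$. Finally, $\bk(X^{\infty})=\Frac(\bk(P) \otimes_{K_B} K)$ by Lemma~\ref{lem:special}, and $H$ acts trivially on the second factor. So $\bk(X^{\infty})^H=K$ by Lemma~\ref{lem:artin}(c).
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) Let $\bk \subset K \subset \bk(Z^{\infty})$ be $\fS$-stable. Then $K$ is finitely generated (Proposition~\ref{prop:subfield}) and thin (Lemma~\ref{lem:thin}). Lemma~\ref{lem:factor} gives a subfield $\bk(X) \subset \bk(Z)$, with $X=X_y$, such that the inclusion of $K$ factors through $\iota_y$. By Proposition~\ref{prop:group}, $K=\bk(X^{\infty})^H$. This proves surjectivity.

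For injectivity, let $(\bk(X),H)$ be any pair with invariant field $K$. By Lemma~\ref{lem:inv}(a), for large $B$ we have $\bk(Z^B) K_{B*}=\bk(Z^B) \bk(X)$, where $\bk(X)$ is placed in the factor $*$. By (L1), the intersection of this field with the copy of $\bk(Z)$ in that factor is $\bk(X)$. Thus $K$ determines $\bk(X)$, and by Lemma~\ref{lem:inv}(b) it then determines $H$.

(b) Suppose $K$ is algebraic over $K'=\bk(X^{\infty})^H$. Then $K_n$ is algebraic over $K'_n$ by Proposition~\ref{prop:disjoint}(b), and the formula for the transcendence degree follows from Lemma~\ref{lem:inv}(a).

Conversely, suppose $\trdeg(K_n/\bk)=O(n)$. For a finite set $A$ disjoint from $\Omega$, let $L(A) \subset K_{A\Omega}$ be the compositum of the fields $K_{A \cup \{i\}}$ with $i \in \Omega$. This is a thin symmetric field with constants $K_A$. Take $A$ so large that Theorem~\ref{thm:shift} and Corollary~\ref{cor:basis} apply to the shift by $A$. Our hypothesis forces $c_r=0$ for $r \ge 2$, and so $K_{A\Omega}$ is algebraic over $L(A)$. Put $K'=K \cap L(A)$. This field is thin, by Proposition~\ref{prop:subfield} and Lemma~\ref{lem:thin}(a), and so has the form $\bk(X^{\infty})^H$ by Proposition~\ref{prop:group}.

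We must show that each $f \in K$ is algebraic over $K'$. Let $A'$ be a disjoint copy of $A$. Apply independence of the shift by $A$ to two complexes on $A'\Omega$: the finite subsets of $\Omega$, and the finite sets that meet $\Omega$ in at most one point. We obtain
\begin{displaymath}
K_{A\Omega} \perp_{L(A)} L(AA').
\end{displaymath}
So $f$ has the same minimal polynomial over $L(A)$ as over $L(AA')$. By symmetry, this is also its minimal polynomial over $L(A')$. Its coefficients therefore lie in $L(A)$ and in $K_{A\Omega} \cap K_{A'\Omega}=K$, and hence in $K'$.

(c) Suppose $K$ is isomorphic to both $\bk(Z^{\infty})^H$ and $\bk(Z'^{\infty})^{H'}$, for faithful actions. In \S \ref{ss:thin}, take $N$ so large that Lemma~\ref{lem:inv}(a) holds for both. The maps $\psi_p$ in Lemma~\ref{lem:factor} are then birational for general $p$. Choose general points of $Z^B$ and $Z'^B$ over the same point $y \in Y$. We obtain birational maps $Z \dto X_y \dashleftarrow Z'$ compatible with the embeddings of $K$. By Lemma~\ref{lem:inv}(b), they identify $H$ with $H'$.
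\end{proof}

\begin{remark}
The algebraic extension in Theorem~\ref{thm:class}(b) is necessary: the field generated by the $\xi_i$ and the $\sqrt{\xi_i+\xi_j}$ with $i<j$ has linear growth, but is not thin. In characteristic $p$ one would have to allow non-reduced group schemes, since $\bk(\xi_i^p,\xi_i-\xi_j)$ is the field of joint invariants of $\alpha_p$.
\end{remark}

\subsection{An application} \label{ss:app}

Freitag and Moosa \cite{fm} proved the Borovik--Cherlin conjecture for algebraic groups in characteristic~0. We need the following consequence: if a connected algebraic group acts on a variety $X$ of dimension $d>0$, then it has no dense orbit on $X^{d+3}$.

\begin{corollary} \label{cor:bound}
If $K$ is an $\fS$-stable field with $\bk \subsetneq K \subset \bk(Z^{\infty})$, then $K_{\dim(Z)+3} \ne \bk$.
\end{corollary}

\begin{proof}
Write $K=\bk(X^{\infty})^H$, where $0<\dim(X) \le \dim(Z)$. If $K_n=\bk$ then $H$ has a dense orbit on $X^n$, by Rosenlicht's theorem, and so does its identity component. Thus $n \le \dim(X)+2$.
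\end{proof}

The action of $\PGL_{d+1}$ on $\bP^d$ shows that this bound is sharp.

\begin{corollary}
Let $\Gamma$ be any set of dominant rational self-maps of $Z$. The following are equivalent:
\begin{enumerate}[(a)]
\item The diagonal action of $\Gamma$ fixes a non-constant rational function on $Z^n$ for some $n$.
\item The same holds with $n=\dim(Z)+3$.
\item There is a dominant rational map $Z \dto X$, with $\dim(X)>0$, and an algebraic subgroup $H \subset \Bir(X)$ such that every element of $\Gamma$ descends to an element of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:class}(a) to write the fixed field $K$ of $\Gamma$ in $\bk(Z^{\infty})$ as $\bk(X^{\infty})^H$. Corollary~\ref{cor:bound} shows that (a) and (b) are equivalent. For $\gamma \in \Gamma$, transporting $(\bk(X),H)$ along $\gamma^*$ gives another pair with invariant field $K$. Hence $\gamma^* \bk(X)=\bk(X)$, and the induced birational automorphism of $X$ lies in $H$ by Lemma~\ref{lem:inv}(b). Thus (a) implies (c). Conversely, a group as in (c) has non-constant invariants on $X^n$ for $n>\dim(H)$.
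\end{proof}

For a single map, results of this kind were obtained in \cite{bms,km}.

\section{Semilinear representations and vector bundles} \label{s:bundles}

\subsection{Definitions, statements, and examples}

Let an algebraic group $H$ act faithfully on $X$, and put $K=\bk(X^{\infty})^H$. Recall that $\cV_n$ is the direct limit, over $(H \times \fS_n)$-stable dense open subsets $U \subset X^n$, of the categories of equivariant vector bundles on $U$. In particular, $\cV_0$ is the category of finite dimensional algebraic representations of $H$. For $E \in \cV_n$, define its {\bf generic cohomology} by
\begin{displaymath}
\rH^i_{\gen}(E)=\varinjlim_U \rH^i([U/H],E),
\end{displaymath}
where $[U/H]$ is the quotient stack. This carries an action of $\fS_n$. Let $\wt{E}$ be the union over $m$ of the spaces of $H$-invariant rational sections of the pullback of $E$ to $X^{n+m}$. This is an object of $\cA_n$.

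\begin{theorem} \label{thm:bundles}
We have the following:
\begin{enumerate}[(a)]
\item The functor $E \mapsto \wt{E}$ is an equivalence of tensor categories $\cV_n \to \cT_n$.
\item For $E \in \cV_n$ and $F \in \cV_m$, we have
\begin{displaymath}
\Ext^i_{\cA}(\bI^n(\wt{E}),\bI^m(\wt{F})) \cong \rH^i_{\gen} \Big( E^* \otimes \bigoplus_S p_S^* F \Big)^{\fS_n},
\end{displaymath}
where $S$ runs over the $m$-element subsets of $[n]$ and $p_S \colon X^n \to X^S$ is the projection.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:indecomp}, this gives Theorem~\ref{thm:sw}. We first look at some examples.

\begin{example}
Take $H=\PGL_2$ and $X=\bP^1$, so that $K_n$ is the function field of $M_{0,n}$. For $n \le 3$ the group $H \times \fS_n$ has a dense orbit on $X^n$, and $\cV_n$ is the category of representations of the stabilizer. For $n=0,1,2,3$ these stabilizers are $\PGL_2$, a Borel subgroup, the normalizer of a maximal torus, and $\fS_3$. For $n \ge 4$, the category $\cV_n$ consists of $K_n$-semilinear representations of $\fS_n$. It has a single simple object for $n \ge 5$, as $\fS_n$ then acts faithfully on $K_n$.
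\end{example}

\begin{example}
Let $H$ be semisimple of adjoint type, and let $X$ be its flag variety. For an equivariant line bundle $E$ on $X$ and a representation $W$ of $H$, we find
\begin{displaymath}
\Ext^i_{\cA}(\bI^1(\wt{E}),\wt{W})=(\rH^i(X,E^*) \otimes W)^H.
\end{displaymath}
These groups are thus computed by the Borel--Weil--Bott theorem.
\end{example}

\begin{example} \label{ex:elliptic}
Let $H=X$ be an elliptic curve, acting by translation. Then $\Ext^i_{\cA}(K,K)$ is the cohomology of the structure sheaf of the classifying stack of $H$. In the normalized bar spectral sequence for this cohomology, the only non-zero terms are the lines $\rH^1(X,\cO_X)^{\otimes p}$ in bidegree $(p,p)$. Hence $\Ext^{2p}_{\cA}(K,K)=\bk$ for all $p \ge 0$, and $K$ has infinite injective dimension. So the shift in \S \ref{ss:results}(v) cannot be omitted.
\end{example}

\subsection{The proof}

Choose $N \ge 1$ so large that $\Sigma^N K$ is independent and $H$ acts generically freely on $P=X^N$. A dense open subset of $P$ is then an $H$-torsor over a variety. By descent along such torsors, for $E \in \cV_n$ the pullback of $E$ to $X^n \times P$ has a basis of $H$-invariant rational sections. Thus $\wt{E}$ has dimension equal to the rank of $E$ and is trivial on $\fS^{n+N}$. Moreover, $E \mapsto \wt{E}$ commutes with tensor products and duals.

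\begin{proof}[Proof of Theorem~\ref{thm:bundles}(a)]
It suffices to prove the analogous statement for $H$-equivariant bundles and representations of $\fS^n$, since we can then take $\fS_n$-equivariant objects on both sides. An element of $\wt{E}$ fixed by $\fS^n$ is an invariant rational section of $E$ on $X^n$, and is regular on an invariant open subset. Hence the functor is fully faithful.

Let $V$ be a finite dimensional representation of $\fS^n$. After enlarging $N$, it has a basis fixed by $\fS^{n+N}$. Translating, we obtain a basis $v_A$ for each $N$-tuple $A$ of distinct elements of $\Omega \setminus [n]$. For disjoint $A$ and $B$ we have $v_B=v_A \, g(x_{[n]};x_A,x_B)$, where $g$ is an invertible matrix of $H$-invariant rational functions on $X^n \times P \times P$. It satisfies
\begin{displaymath}
g(x;a,b)=g(x;a,c) \, g(x;b,c)^{-1}.
\end{displaymath}
Let $U \subset X^n \times P$ be the image under $(x,a,b) \mapsto (x,a)$ of the locus where $g$ is regular and invertible. This is an $H$-stable dense open subset. Taking $c$ general in the above identity, we see that $g$ is regular and invertible on all of $U \times_{X^n} U$. It is therefore an $H$-equivariant descent datum on the trivial bundle for the flat map $U \to X^n$.

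We obtain an $H$-equivariant bundle $E$ on the image of $U$, whose pullback to $U$ has an invariant basis $e$ with $e(x;b)=e(x;a)g(x;a,b)$. The rule $v_A \mapsto e(x_{[n]};x_A)$ defines the same isomorphism $V \to \wt{E}$ for any two disjoint tuples, and hence for all tuples $A$. It is therefore $\fS^n$-equivariant.
\end{proof}

\begin{lemma} \label{lem:coh}
For $E \in \cV_n$, there is an $\fS_n$-equivariant isomorphism $\rH^i(\fS^n,\wt{E}) \cong \rH^i_{\gen}(E)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:h90}(b), $\wt{E}$ has no higher cohomology for the groups $\fS^{n+(p+1)N}$ with $p \ge 0$. By Lemma~\ref{lem:cech}, the left side is thus the cohomology of the complex $C^{\bullet}$, where $C^p$ is the space of $H$-invariant rational sections of $E$ on $X^n \times P^{p+1}$.

Fix $r>i+1$. Let $U_r \subset X^n \times P^{r+1}$ be a dense open subset, lying over the domain of $E$, that is stable under $H \times \fS_n$ and under permutations of the factors $P$. For $-1 \le p<r$, let $U_p \subset X^n \times P^{p+1}$ be its projection. Put $\cU_p=[U_p/H]$. We claim that the complex of free abelian sheaves
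\begin{displaymath}
\bZ[\cU_r] \to \cdots \to \bZ[\cU_0] \to \bZ \to 0
\end{displaymath}
on the big \'etale site of $\cU_{-1}$ is exact. Indeed, let $T$ be a scheme over $U_{-1}$, and consider finitely many $T$-points of $U_p$ over $U_{-1}$, where $p<r$. Since $U_{p+1} \to U_p$ is surjective and $P$ is irreducible, locally on $T$ there is a point $c \in P(\bk)$ such that prepending $c$ to each of them gives a point of $U_{p+1}$. A cycle is therefore locally the boundary of its cone.

We thus have a spectral sequence with terms $\rH^q(\cU_p,E)$ that computes $\rH^{p+q}(\cU_{-1},E)$ in degrees $<r$. Now take the direct limit over $U_r$. Each $U_p$ then runs through a cofinal family of $H$-stable dense open subsets. For $p \ge 0$, the stack $\cU_p$ is eventually a variety shrinking to its generic point, and so the limit of $\rH^q(\cU_p,E)$ is $C^p$ if $q=0$ and vanishes otherwise. The limit of $\rH^i(\cU_{-1},E)$ is $\rH^i_{\gen}(E)$, and the lemma follows.
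\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}(b)]
By Frobenius reciprocity, the group in question is the space of $\fS_n$-invariants in $\Ext^i_{\fS^n}(\wt{E},\bI^m(\wt{F}))$. Decompose $\bI^m(\wt{F})$ according to the $\fS^n$-orbits on $m$-element sets $S$. An orbit with $\vert S \setminus [n] \vert=r>0$ gives an object in the image of the functor $\bI^r$ for the group $\fS^n$. It contributes nothing, by \eqref{eq:ext} and Lemma~\ref{lem:findim}. The remaining summands make up the object of $\cT_n$ associated to $\bigoplus_{S \subset [n]} p_S^* F$. Now apply Lemma~\ref{lem:coh}.
\end{proof}

\subsection{Injective dimension}

The behavior in Example~\ref{ex:elliptic} does not occur for affine groups.

\begin{corollary}
If $H$ is affine, then a finitely generated object of $\cA$ of level $d$ has injective dimension at most $d+\dim(H)$.
\end{corollary}

\begin{proof}
By Rosenlicht's theorem, $\rH^i_{\gen}(E)$ is the equivariant cohomology of $E$ on the generic $H$-orbit in $X^n$, which is a homogeneous space over $K_n$. After extending scalars to an algebraic closure of $K_n$, this becomes the cohomology of a stabilizer. The stabilizer is an affine group in characteristic~0, so its cohomology vanishes above its dimension. By Theorem~\ref{thm:bundles} and Lemma~\ref{lem:injdim}, each $\bI^m(V)$ with $V \in \cT_m$ thus has injective dimension $\le \dim(H)$. The result follows from Proposition~\ref{prop:unit}(b) by induction on $d$.
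\end{proof}

\end{document}
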